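\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\E}{\widetilde{\mathbb{E}}}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title{The optimal size--degree trade-off for SoS refutations\\ and its dependence on the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atserias and Hakoniemi proved that a Sum of Squares (SoS) refutation with $s$ monomials over $n$ Boolean variables can be replaced by one of degree $O(\sqrt{n\log s})$ plus the degree of the constraints. They asked whether this trade-off is tight. For polynomial size, the best known lower bound is Potechin's $\Omega(n^{1/4-\varepsilon})$.

We prove that the trade-off is tight up to a constant factor for all $n^2\le s\le 2^n$, already for linear constraints. The exponent $1/2$ cannot be lowered for CNF formulas of bounded width either.

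Large coefficients are necessary for such examples. Combining Chebyshev polynomials with falling factorials, we show that a refutation of size $s$ and total coefficient weight $W$ can be replaced by one of degree $O((n\log s\log(nW))^{1/3})$ plus the degree of the constraints. For polynomial size, this bound is tight up to a factor $O(\log^{1/3}n)$, from polynomial weight up to weight $2^{\sqrt n}$.
\end{abstract}

\section{Introduction}

The Sum of Squares (SoS) proof system refutes a system of polynomial constraints by writing $-1$ as a combination of squares and constraints. The two main measures of a refutation are its degree and its size, that is, its number of monomials. Most lower bound techniques apply to degree, so it is important to know how much degree a short refutation can save.

For Resolution and Polynomial Calculus, a refutation of size $s$ in $n$ variables yields one of width, respectively degree, $O(\sqrt{n\log s})$ above that of the axioms~\cite{BW01,CEI96,IPS99}. Variants of the ordering principle show that the exponent $1/2$ is optimal for both systems~\cite{BG01,GL10}. Atserias and Hakoniemi~\cite{AH19} proved the same trade-off for SoS and asked whether it is tight. Here the ordering principle does not give the answer. Potechin~\cite{Pot20} showed that, in terms of the number $n$ of variables, its SoS degree lies between $\Omega(n^{1/4-\varepsilon})$ and $O(n^{1/4}\log n)$. To our knowledge, the gap between the exponents $1/4$ and $1/2$ has not been narrowed since. The converse question, how large a refutation of given degree must be, was answered in~\cite{LN17}.

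In this paper, we close the gap. Our starting point is the work of Kurpisz, Potechin, and Wirth~\cite{KPW21} on symmetric quadratic functions. They obtain exact certificates by multiplying a falling factorial, which is a sum of squares on the hypercube and handles the small Hamming weights, by a Chebyshev factor that suppresses the large ones. They also show that the \textsc{Min Knapsack} (MK) constraint
\begin{equation}\label{eq:MK}
x_1+\dots+x_w\ge 1/P
\end{equation}
can be rounded to $x_1+\dots+x_w\ge1$ in degree $O(\sqrt w\log P)$. Degree $\Omega(\sqrt{w\log P})$ is necessary for $2\le P\le 2^w$~\cite{Kur19}, and other thresholds are treated in~\cite{KSZ26}.

We apply this type of certificate to every monomial of an arbitrary refutation, with no symmetry assumption. The cost depends on the \emph{weight} of the refutation, which is the sum of the absolute values of its coefficients after multiplying out.

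\begin{theorem}\label{thm:upper}
Let $Q$ be a system of constraints of degree at most $k$ in $n\ge2$ Boolean variables. If $Q$ has an SoS refutation of size $s\ge2$ and weight $W$, then it has one of degree
\[
O\big((n\log s\,\log(nW))^{1/3}+k\big).
\]
\end{theorem}

For polynomial size and weight, this lowers the exponent from $1/2$ to $1/3$. The proof balances restrictions against Chebyshev polynomials, as Klivans and Servedio~\cite{KS04} do for the threshold degree of DNF formulas. The new difficulty is that an error that is small at every point need not be provably small in low degree.

Systems of MK constraints show that the dependence on $n$ and $W$ is essentially correct.

\begin{theorem}\label{thm:nested}
For all large $n$ and all $2\le\lambda\le\sqrt n$, there is a system of constraints of degree at most $4$ in at most $n$ Boolean variables that has an SoS refutation of size $n^{O(1)}$ and weight $n^{O(1)}2^\lambda$, and requires SoS degree $\Omega((n\lambda)^{1/3})$.
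\end{theorem}

For $\lambda\ge\log n$, Theorems~\ref{thm:upper} and~\ref{thm:nested} differ by a factor $O(\log^{1/3}n)$. When the weight is unrestricted, a \textsc{Set Cover} instance removes the logarithmic gap and answers the question of Atserias and Hakoniemi.

\begin{theorem}\label{thm:cover}
For all large $n$ and all $n^2\le s\le2^n$, there is a system of linear constraints in at most $n$ Boolean variables that has an SoS refutation of size at most $s$ and requires SoS degree $\Omega(\sqrt{n\log s})$.
\end{theorem}

This system uses~\eqref{eq:MK} with exponentially large $P$. Our last result shows that the phenomenon persists for inputs that contain no numbers at all.

\begin{theorem}\label{thm:cnf}
There is a family of CNF formulas with $n$ variables, $n^{O(1)}$ clauses, and width $O(\log n)$ that have SoS refutations of polynomial size and polynomial bit length, and require SoS degree $\Omega(\sqrt n/\log n)$. For every $\varepsilon>0$, the same holds with width $O(1/\varepsilon)$ and degree $\Omega(n^{1/2-\varepsilon})$.
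\end{theorem}

We do not know whether the exponent $1/2$ is attained at a single fixed width.

\section{Preliminaries}

We use the model of~\cite{AH19}. Polynomials are written in the $2n$ \emph{literals} $x_i,\bar x_i$. We write $f\equiv g$ if $f$ and $g$ agree on $\{0,1\}^n$ with $\bar x_i=1-x_i$. In that case $f-g$ is a combination of the Boolean axioms $x_i^2-x_i$ and $x_i+\bar x_i-1$ of degree at most $\deg(f-g)$. We identify a monomial with its set of literals. A clause is the equation $M=0$, where $M$ is the product of its negated literals. Let $|x|=\sum_ix_i$ and $(z)_j=z(z-1)\cdots(z-j+1)$, and let $\|f\|_1$ be the sum of the absolute values of the coefficients of $f$.

Let $Q$ consist of inequalities $q_j\ge0$ and equations $p_j=0$, and put $q_0=1$. An \emph{SoS refutation} of $Q$ is an identity
\begin{equation}\label{eq:ref}
-1\equiv\sum_{j\ge0}\sum_i g_{ij}^2\,q_j+\sum_j t_jp_j .
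\end{equation}
Its \emph{degree} is the largest degree of a summand. Its \emph{size} is the total number of monomials in the $g_{ij}$ and $t_j$, and its \emph{weight} is
\[
W=\sum_{i,j}\|g_{ij}\|_1^2\|q_j\|_1+\sum_j\|t_j\|_1\|p_j\|_1\ \ge 1 .
\]
By summing over the points of the hypercube, every infeasible system of degree $k$ has a refutation of degree at most $2n+k$.

A \emph{pseudoexpectation of degree $D$} for $Q$ is a linear functional $\E$ on polynomials of degree at most $D$ that respects $\equiv$ and satisfies $\E[1]=1$, $\E[g^2q_j]\ge0$, and $\E[tp_j]=0$ whenever the argument has degree at most $D$.

\begin{theorem}[\cite{AH19}]\label{thm:AH}
Let $Q$ have degree at most $k$.
\begin{enumerate}
\item If $Q$ has a refutation of size $s\ge 2$, then it has one of degree $O(\sqrt{n\log s}+k)$.
\item For even $D$, there is a refutation of degree at most $D$ if and only if there is no pseudoexpectation of degree $D$.
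\end{enumerate}
\end{theorem}

We use two kinds of certificates. For literals $l_1,\dots,l_w$, singling out the first true literal gives
\begin{equation}\label{eq:first}
\sum_{i=1}^w l_i-1+\prod_{i=1}^w\bar l_i\ \equiv\ \sum_{i=1}^w\big(l_i-l_i\bar l_1\cdots\bar l_{i-1}\big)^2 ,
\end{equation}
a sum of squares of size at most $2w$. The second kind is the mechanism of~\cite{KPW21}; see also~\cite{LPWY16,KSZ26}.

\begin{lemma}\label{lem:uni}
Let $\nu$ be a sum of at most $w$ literals, let $0\le j<w$ be an integer, and let $g$ be a univariate polynomial that is nonnegative on $[j,w]$. Then $(\nu)_j\,g(\nu)$ is equivalent to a sum of squares of degree $O(j+\deg g+1)$.
\end{lemma}
\begin{proof}
By the Markov--Luk\'acs theorem, $g=s_0+(z-j)s_1+(w-z)s_2+(z-j)(w-z)s_3$, where the $s_i$ are sums of squares of degree at most $\deg g$. We have $(\nu)_j(\nu-j)=(\nu)_{j+1}$. Each of $(\nu)_j$, $(\nu)_{j+1}$, and $w-\nu$ is equivalent to a nonnegative combination of monomials of degree at most $j+1$, and $M\equiv M^2$ for every monomial $M$.
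\end{proof}

The lower bounds use three facts about polynomials of low degree.

\begin{lemma}\label{lem:interp}
Let $f$ have degree at most $d$.
\begin{enumerate}
\item If $f$ has $e$ variables, then $|f(1,\dots,1)|\le3^e|f(z)|$ for some $z\in\{0,1\}^e$ with $|z|\le d$.
\item Let $x$ be a Boolean point, $I$ a set of $2d$ of its zeros, and $J$ a set of $2d$ of its ones. Then $|f(x)|\le9^d|f(x')|$ for some $x'$ obtained from $x$ by flipping at least $d$ coordinates in $I$ and equally many in $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu=\max_{|z|\le d}|f(z)|$. By M\"obius inversion, the coefficient of $\prod_{i\in S}z_i$ in the multilinear form of $f$ has absolute value at most $2^{|S|}\mu$. Summing over $S$ proves the first claim. For the second, pair $I$ with $J$, flip the $i$th pair when $z_i=0$, and apply the first claim with $e=2d$.
\end{proof}

\begin{theorem}[\cite{BCWZ99,Wolf08}]\label{thm:OR}
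There is a constant $c_0>0$ such that, for $2\le\lambda\le w$, every polynomial $f$ with $f(0)=1$ and $|f(z)|\le2^{-\lambda}$ on $\{0,1\}^w\setminus\{0\}$ has degree at least $c_0\sqrt{w\lambda}$.
\end{theorem}

\begin{theorem}[Blekherman's decomposition, see~\cite{LPWY16,FM19}]\label{thm:harm}
For every $m$, there are polynomials $\chi_\alpha$ on $\{0,1\}^m$, of degrees $r_\alpha\le m/2$, such that:
\begin{enumerate}
\item Every $f$ of degree at most $m/2$ satisfies $f\equiv\sum_\alpha f_\alpha(|z|)\chi_\alpha(z)$, where the $f_\alpha$ are univariate and $\deg f_\alpha+r_\alpha\le\deg f$.
\item For $t\in\{0,\dots,m\}$, the average of $\chi_\alpha\chi_\beta$ over the slice $|z|=t$ is $(t)_{r_\alpha}(m-t)_{r_\alpha}$ if $\alpha=\beta$, and $0$ otherwise.
\end{enumerate}
\end{theorem}

The $\chi_\alpha$ form a suitably scaled orthogonal basis of homogeneous harmonic multilinear polynomials. Suppose that $f$ vanishes on the slice $|z|=K$ and $\deg f\le\min(K,m-K)$. Averaging $f^2$ over the slice shows that $f_\alpha(K)=0$ for all $\alpha$, so
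\begin{equation}\label{eq:slice}
f\equiv(|z|-K)\,g\qquad\text{for some $g$ with }\deg g<\deg f.
\end{equation}

\section{SoS degree upper bound for refutations of bounded weight}

We prove Theorem~\ref{thm:upper} in three steps. We first construct a low-degree replacement for each monomial with at most $w$ literals. Next, we certify that the replacements nearly satisfy the identities that hold among the monomials. Finally, we remove the wider monomials by conditioning.

Fix integers $r\ge2$ and $w\ge2r$, and put
\[
\delta=w^2\,4^{1-r},\qquad\theta=6400\,rw\,2^{-r}.
\]
In this section, $f\preceq g$ means that $g-f$ is equivalent to a sum of squares of degree $O(\sqrt{wr}+k)$. We only multiply a bounded number of such relations, so the implied constant is absolute.

\subsection{Constructing the polynomial $A(z)$}

The following product of Chebyshev polynomials $T_d$ is a variant of Sherstov's approximation of the AND function~\cite{She18}.

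\begin{lemma}\label{lem:A}
There is a polynomial $A$ of degree at most $5\sqrt{wr}$ such that:
\begin{enumerate}
\item $A(0)=1$ and $A(1)=\dots=A(r)=0$.
\item $|A|\le1$ on $[0,w]$, and $|A|\le2^{1-r}$ on $[r,w]$.
\item $(1-A(z))^2\le100rz$ on $[0,w]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d_i=\lceil\sqrt{w/i}\,\rceil$ and $b=\lceil\sqrt{wr}\,\rceil$, and define
\[
A(z)=\frac{T_b\big(1+\frac{r-z}{w}\big)}{T_b\big(1+\frac rw\big)}\ \prod_{i=1}^rT_{d_i}\Big(1-\big(1-\cos\tfrac{\pi}{2d_i}\big)\frac zi\Big).
\]
The degree is at most $3\sqrt{wr}+r+1\le5\sqrt{wr}$. All factors equal $1$ at $z=0$, and the $i$th factor of the product vanishes at $z=i$. Since $(1-\cos\frac\pi{2d_i})\frac wi\le\frac{\pi^2}8<2$, this factor has absolute value at most $1$ on $[0,w]$.

The quotient lies in $[0,1]$ on $[0,r]$, because $T_b$ increases on $[1,\infty)$. On $[r,w]$ its numerator has absolute value at most $1$, while
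\[
T_b(1+r/w)\ge\tfrac12\big(1+\sqrt{r/w}\big)^b\ge\tfrac12\,2^{b\sqrt{r/w}}\ge2^{r-1}.
\]
This proves the second property. Markov's inequality now gives $|A'|\le2(\deg A)^2/w\le50r$ on $[0,w]$, so $(1-A(z))^2\le2|1-A(z)|\le100rz$.
\end{proof}

\subsection{Certifying products and linear relations}

For a monomial $M$, let $\nu_M=\sum_{l\in M}\bar l$ count its false literals, and put $\wt M=A(\nu_M)$. In particular, $\wt 1=1$.

\begin{definition}
A polynomial $f$ of degree $O(\sqrt{wr}+k)$ is a \emph{$\kappa$-proxy} for $M$ if
\[
f^2\preceq1,\qquad(1-f)^2\preceq\kappa\,\nu_M,\qquad\nu_Mf^2\preceq\kappa\delta .
\]
\end{definition}

\begin{lemma}\label{lem:proxy}
If $|M|\le w$, then $\wt M$ is a $100r$-proxy for $M$. A monomial $N$ of degree at most $k+2$ is a $1$-proxy for itself.
\end{lemma}
\begin{proof}
The first two conditions for $\wt M$ follow from Lemma~\ref{lem:A} and Lemma~\ref{lem:uni} with $j=0$. The third needs a falling factorial, since $zA(z)^2$ need not be small between the integers in $[0,r]$. Write $A=(z-1)_r\,A_1$. Then
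\[
\delta-zA^2=\big[\delta-z(z-r)A^2\big]+(z)_{r+1}\big[(z-r-1)\,(z-1)_r\,A_1^2\big].
\]
The first bracket is nonnegative on $[0,r]$, where $z(z-r)\le0$, and on $[r,w]$, where $A^2\le4^{1-r}$. The second bracket is nonnegative on $[r+1,w]$. Lemma~\ref{lem:uni} with $j=0$ and $j=r+1$ gives $\nu_M\wt M^2\preceq\delta$.

For $N$, we have $1-N^2\equiv(1-N)^2\equiv1-N$ and $\nu_NN^2\equiv0$. Moreover, $1-N\preceq\nu_N$ by~\eqref{eq:first}.
\end{proof}

\begin{lemma}\label{lem:prod}
Let $M=M_1M_2N$ be a monomial with $|M|\le w$ and $\deg N\le k+2$. Then
\[
\big(\wt M-\wt M_1\wt M_2N\big)^2\preceq\theta^2 .
\]
\end{lemma}
\begin{proof}
Let $f,g$ be $\kappa$-proxies for monomials $F,G$. We have $\nu_F\preceq\nu_{FG}$, $\nu_G\preceq\nu_{FG}$, and $\nu_{FG}\preceq\nu_F+\nu_G$. Using $1-fg=(1-f)+f(1-g)$, we obtain
\[
(fg)^2\preceq1,\qquad(1-fg)^2\preceq2(1-f)^2+2(1-g)^2\preceq4\kappa\,\nu_{FG},\qquad\nu_{FG}(fg)^2\preceq2\kappa\delta .
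\]
So $fg$ is a $4\kappa$-proxy for $FG$. Applying this twice shows that $f=\wt M$ and $g=\wt M_1\wt M_2N$ are both $\kappa$-proxies for $M$, with $\kappa=1600r$. Since $f-g=f(1-g)-g(1-f)$,
\[
(f-g)^2\preceq2\kappa\,\nu_Mf^2+2\kappa\,\nu_Mg^2\preceq4\kappa^2\delta=\theta^2.\qedhere
\]
\end{proof}

The cancellations in~\eqref{eq:ref} may involve many monomials at once, and no derivation of them is given. We follow them one variable at a time, as in the identity test of Raz and Shpilka~\cite{RS05}. Orthogonal projections ensure that the error grows only additively.

\begin{lemma}\label{lem:rel}
Suppose that $\sum_ac_aM_a\equiv0$, where $|M_a|\le w$ for all $a$. Let $\E$ be a pseudoexpectation whose degree is at least a sufficiently large constant times $\sqrt{wr}+k$. Then
\[
\Big|\E\Big[\sum_ac_a\wt M_a\Big]\Big|\le n\theta\sum_a|c_a| .
\]
\end{lemma}
\begin{proof}
Put $S=\sum_a|c_a|$. For a vector $v$ of polynomials of degree $O(\sqrt{wr}+k)$, define the seminorm $\|v\|=\E[\sum_av_a^2]^{1/2}$. Let $M_{a,i}$ be the part of $M_a$ on the variables $x_1,\dots,x_i$, and let $N_{a,i}$ be its part on $x_i$. Define
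\[
u_i=\big(\sqrt{|c_a|}\,M_{a,i}\big)_a,\qquad\wt u_i=\big(\sqrt{|c_a|}\,\wt M_{a,i}\big)_a,\qquad D_i(x_i)=\operatorname{diag}(N_{a,i})_a .
\]
Let $V_i$ be the span of the real vectors $u_i(x)$ with $x\in\{0,1\}^n$, and let $\Pi_i$ be the orthogonal projection onto $V_i^\perp$.

For $b\in\{0,1\}$, the matrix $D_i(b)$ is a contraction that maps $V_{i-1}$ into $V_i$. Hence $\Pi_iD_i(b)=\Pi_iD_i(b)\Pi_{i-1}$, and the quadratic form
\[
v\mapsto\langle\Pi_{i-1}v,\Pi_{i-1}v\rangle-\langle\Pi_iD_i(b)v,\Pi_iD_i(b)v\rangle
\]
is a sum of squares of linear forms. Substitute $v=\wt u_{i-1}$, multiply by $x_i^2$ for $b=1$ and by $\bar x_i^2$ for $b=0$, add, and apply $\E$. This gives $\|\Pi_iD_i(x_i)\wt u_{i-1}\|\le\|\Pi_{i-1}\wt u_{i-1}\|$. By Lemma~\ref{lem:prod}, $\|\wt u_i-D_i(x_i)\wt u_{i-1}\|\le\theta\sqrt S$. Therefore
\[
\|\Pi_i\wt u_i\|\le\|\Pi_{i-1}\wt u_{i-1}\|+\theta\sqrt S .
\]
As $\wt u_0=u_0\in V_0$, we get $\|\Pi_n\wt u_n\|\le n\theta\sqrt S$.

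The vector $\xi=(\operatorname{sgn}(c_a)\sqrt{|c_a|})_a$ has length $\sqrt S$ and is orthogonal to $V_n$ by hypothesis. Thus $\sum_ac_a\wt M_a=\langle\xi,\Pi_n\wt u_n\rangle$, and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

We may assume $k\le n$ and $\ln s\le n^2$, since otherwise degree $2n+k$ is within the claimed bound. Put $\Lambda=n\ln s$ and $r=\lceil C\log_2(nW)\rceil$ for a large constant $C$. If $r^2\ge\Lambda$, then $\sqrt\Lambda\le(\Lambda r)^{1/3}$ and Theorem~\ref{thm:AH} suffices. Otherwise, let
\[
w_0=\lceil\Lambda^{2/3}r^{-1/3}\rceil\ge r,\qquad w=2w_0+k .
\]
Since $r\le w=O(n^2)$, a large enough $C$ gives $\theta<1/(3nW)$. Both $\Lambda/w_0$ and $\sqrt{wr}+k$ are $O((\Lambda r)^{1/3}+k)$. By Theorem~\ref{thm:AH}, it remains to rule out a pseudoexpectation $\E$ whose degree is a large constant times $(\Lambda r)^{1/3}+k$.

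We first remove the wide monomials by the restriction argument of~\cite{CEI96,AH19}. We build a partial assignment $\rho$ and modify $\E$, maintaining $\E[l]=0$ for every literal $l$ falsified by $\rho$. Call a monomial of some $g_{ij}$ or $t_j$ \emph{wide} if it has no false literal and more than $w_0$ unassigned ones. While wide monomials exist, some unassigned literal $l$ occurs in at least a $w_0/(2n)$ fraction of them.
\begin{enumerate}
\item If $\E[\bar l]=0$, set $l=1$ and keep $\E$.
\item If $\E[\bar l]>0$, set $l=0$ and replace $\E$ by $f\mapsto\E[\bar l^{\,2}f]/\E[\bar l]$. This is a pseudoexpectation for $Q$ whose degree is smaller by $2$. The invariant is preserved, because $0\le\E[\bar l\,l']\le\E[l']$ for every literal $l'$.
\end{enumerate}
The first case creates no wide monomials. The second removes at least a $w_0/(2n)$ fraction of them, so it occurs at most $1+2\Lambda/w_0$ times. The final $\E$ thus has enough degree for Lemmas~\ref{lem:prod} and~\ref{lem:rel}. By the Cauchy--Schwarz inequality, $\E[lf]=0$ for every falsified literal $l$ and every $f$ of degree $O(\sqrt{wr}+k)$. Consequently, $\E[f\cdot q|_\rho]=\E[fq]$ for such $f$ and every constraint polynomial $q$.

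Now restrict~\eqref{eq:ref} by $\rho$ and multiply out without collecting terms:
\[
1+\sum_ac_aM_a\equiv0,\qquad M_a=M_a'M_a''N_a,\qquad\sum_a|c_a|\le W .
\]
Here $N_a$ is a monomial of a restricted constraint. The monomials $M_a',M_a''$ come from its multiplier, with $M_a''=1$ for equations, and have at most $w_0$ literals each. Let $R=\sum_ac_a\wt M_a'\wt M_a''N_a$. Lemmas~\ref{lem:prod} and~\ref{lem:rel} give
\[
|1+\E[R]|\le\theta W+n\theta(W+1)<1 .
\]
On the other hand, $R=\sum_{i,j}\wt g_{ij}^{\,2}\,q_j|_\rho+\sum_j\wt t_j\,p_j|_\rho$, where $\wt g_{ij}$ and $\wt t_j$ arise from $g_{ij}|_\rho$ and $t_j|_\rho$ by replacing each monomial $M$ with $\wt M$. Hence $\E[R]\ge0$, a contradiction.\qed

\section{SoS degree lower bound for nested sets via MK constraints}

In this section, we prove Theorem~\ref{thm:nested}. Let $w=\lceil(n^2/\lambda)^{1/3}\rceil\ge\lambda$, let $m=2K+1$ be the largest odd integer with $mw\le n$, and let $P=20m2^\lambda$. Both $K$ and $\sqrt{w\lambda}$ are $\Omega((n\lambda)^{1/3})$. The variables form an $m\times w$ matrix $x$ with row sums $X_a$ and column sums $Y_c$. For all rows $a,b$ and columns $c,c'$, the constraints are
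\begin{equation}\label{eq:nested}
x_{ac}\,x_{bc'}\,\bar x_{bc}\,\bar x_{ac'}=0,\qquad X_a\ge1/P,\qquad Y_c\le K .
\end{equation}
The equations say that the rows, viewed as sets, form a chain. Nonempty sets in a chain have a common element, so the system is infeasible.

\begin{lemma}\label{lem:nestedsize}
System~\eqref{eq:nested} has a refutation of size $n^{O(1)}$ and weight $n^{O(1)}2^\lambda$.
\end{lemma}
\begin{proof}
Let $Z_a=\prod_c\bar x_{ac}$ and $F_{ac}=x_{ac}\prod_{c'<c}\bar x_{ac'}$. Then $R=\sum_{a,c}F_{ac}\equiv m-\sum_aZ_a$ counts the nonzero rows. We have $x_{bc}x_{ac'}-\bar x_{bc}\bar x_{ac'}\equiv x_{bc}+x_{ac'}-1$ and $x_{bc}\sum_{c'}F_{bc'}\equiv x_{bc}$, so
\[
H:=\sum_{a,b,c,c'}F_{ac}F_{bc'}\big(x_{bc}x_{ac'}-\bar x_{bc}\bar x_{ac'}\big)\equiv2\sum_{a,c}F_{ac}Y_c-R^2 .
\]
Each positive term of $H$ is equivalent to its square, and each negative term is a multiple of an equation in~\eqref{eq:nested}. The refutation is
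\[
\frac1{2K}\Big(H+2\sum_{a,c}F_{ac}^2(K-Y_c)+(R-2K)^2\Big)+P\sum_aZ_a^2\Big(X_a-\frac1P\Big)\equiv(2K-R)+(R-m)=-1.\qedhere
\]
\end{proof}

For the lower bound, we repeatedly increase the value of a multiplier, in the manner of Beigel's argument for ODD-MAX-BIT~\cite{Bei94}.

\begin{lemma}\label{lem:nesteddeg}
Every refutation of~\eqref{eq:nested} has degree at least $\min(K/2,\,c_0\sqrt{w\lambda})$.
\end{lemma}
\begin{proof}
Suppose a refutation has smaller degree $D$, and let $\sigma_a$ be the sum of squares that multiplies $X_a-1/P$. Let $U$ be the set of matrices whose rows form a chain and that have at most $K$ nonzero rows. On $U$, all constraints other than the MK constraints hold, so $\sum_a\sigma_a(x)(X_a-1/P)\le-1$. Hence $\Phi(x):=\max_a\sigma_a(x)$ is positive on $U$, and
\begin{equation}\label{eq:small}
\sigma_a(x)\le\frac{2m}P\,\Phi(x)=\frac{2^{-\lambda}}{10}\,\Phi(x)\qquad\text{for every nonzero row $a$ of $x\in U$.}
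\end{equation}
We can move inside $U$ in two ways.
\begin{enumerate}
\item \emph{If $x$ has fewer than $K$ nonzero rows, some $x'\in U$ has one more nonzero row and $\Phi(x')\ge10\,\Phi(x)$.} By~\eqref{eq:small}, $\Phi(x)=\sigma_a(x)$ for a zero row $a$. For $T\subseteq[w]$, form $x^T\in U$ by adding $T$ to row $a$ and to every nonzero row. Each entry of $x^T$ is a constant or a coordinate of the indicator vector of $T$, so $\sigma_a(x^T)$ has degree at most $D$ in this vector. By Theorem~\ref{thm:OR}, $\sigma_a(x^T)>2^{-\lambda}\sigma_a(x)$ for some $T\ne\emptyset$. Now apply~\eqref{eq:small} to $x'=x^T$.
\item \emph{For every $x\in U$, some $x'\in U$ has at most $D$ nonzero rows and $\Phi(x')\ge3^{-K}\Phi(x)$.} Multiply each nonzero row of $x$ by its own Boolean variable, and apply Lemma~\ref{lem:interp}(1) to a multiplier that attains $\Phi(x)$.
\end{enumerate}
Start at a maximizer of $\Phi$ on $U$. Make the second move once and then the first move $\lceil K/2\rceil$ times. This multiplies $\Phi$ by at least $3^{-K}10^{K/2}>1$, a contradiction.
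\end{proof}

Lemmas~\ref{lem:nestedsize} and~\ref{lem:nesteddeg} prove Theorem~\ref{thm:nested}.

\section{SoS degree lower bound for Set Cover via MK constraints}

In this section, we prove Theorem~\ref{thm:cover}. Put
\[
t=\lfloor\tfrac18\log_2s\rfloor,\qquad m=\lfloor\sqrt{n/(2t)}\rfloor\ge2,\qquad h=tm=\Theta(\sqrt{n\log s}),\qquad P=2(9n)^h .
\]
There are $m$ blocks, each block has $2t$ groups, and each group has $m$ variables. Let $X_a$ be the sum of the variables in group $a$, and let $Z_a$ be the product of their negations. For a set $S$ of groups, let $X_S=\sum_{a\in S}X_a$ and $Z_S=\prod_{a\in S}Z_a$. The constraints are
\begin{equation}\label{eq:cover}
|x|=h,\qquad X_S\ge1/P\quad\text{for every set $S$ of $t$ groups from one block.}
\end{equation}
A solution would need $t+1$ nonzero groups in each block, which the budget $h$ does not allow.

\begin{lemma}\label{lem:coversize}
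System~\eqref{eq:cover} has a refutation of size at most $s$.
\end{lemma}
\begin{proof}
Fix a block, and let $a$ and $S$ range over its groups and its sets of $t$ groups. The function
\[
\varphi=\sum_a(1-Z_a)-(t+1)+(t+1)\sum_SZ_S
\]
is nonnegative on the hypercube: either $t+1$ groups are nonzero or some $Z_S$ equals $1$. It depends only on the $2t$ bits $Z_a$. So $\varphi\equiv g^2$ for a multilinear polynomial $g$ in the $Z_a$, which has at most $4^t$ monomials. Then
\[
\sum_aX_a-(t+1)\equiv\sum_a(X_a-1+Z_a)+g^2+(t+1)P\sum_SZ_S^2\Big(X_S-\frac1P\Big),
\]
and the first sum on the right is a sum of squares by~\eqref{eq:first}. Summing over the blocks and adding $h-|x|$ gives $-m$. After division by $m$, this is a refutation of size at most $2m4^t+2n+1\le4^{t+1}n\le4s^{3/4}\le s$.
\end{proof}

As in~\cite{Pot20}, the pseudoexpectation comes from an actual distribution on infeasible points.

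\begin{lemma}\label{lem:coverdeg}
Let $d=\lfloor h/2\rfloor$. The average over the slice $|x|=h$ is a pseudoexpectation of degree $2d$ for~\eqref{eq:cover}.
\end{lemma}
\begin{proof}
Only the MK constraints need checking. Fix $S$ and a polynomial $g$ of degree at most $d$. Let $\mu$ be the maximum of $g^2$ over the points of the slice with $X_S\ge1$. A point $x$ of the slice with $X_S=0$ has $h$ zeros among the variables of $S$ and $h$ ones elsewhere, so Lemma~\ref{lem:interp}(2) gives $g(x)^2\le81^d\mu\le9^h\mu$. The slice has at most $n^h$ points. Therefore
\[
\sum_{|x|=h}g(x)^2\Big(X_S-\frac1P\Big)\ge\frac\mu2-\frac{(9n)^h\mu}P=0.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:coversize} and~\ref{lem:coverdeg} prove Theorem~\ref{thm:cover}.

\section{SoS degree lower bound for CNF formulas via knapsack equations}

To prove Theorem~\ref{thm:cnf}, we express the MK constraint by clauses. We generate its small right-hand side by a chain of knapsack equations, a device that Raghavendra and Weitz~\cite{RW17} and Hakoniemi~\cite{Hak21} used for lower bounds on bit complexity. We then encode each equation by a bijection.

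\subsection{Constructing the formula}

Let $h\ge8$, let $L$ be the least even integer with $L\ge3h\log_2(5h)$, and let $\eta=2^{-L}$. We use blocks of variables $x_j\in\{0,1\}^h$ and $v_j\in\{0,1\}^{2h}$ for $j\in[h+1]$, and $a_i\in\{0,1\}^{2h}$ for $i\in[L]$. With the abbreviation $y_i=|a_i|-h$, consider the equations
\begin{equation}\label{eq:lin}
\sum_j|x_j|=h,\qquad|x_j|=|v_j|+y_L\ \ (j\in[h+1]),\qquad2y_1=1,\qquad2y_{i+1}=y_i\ \ (i<L).
\end{equation}
Each can be written as $\ell_1+\dots+\ell_m=K$ with literals $\ell_c$, possibly repeated. For the four types, $(m,K)$ equals $(h(h+1),h)$, $(5h,2h)$, $(4h,2h+1)$, and $(6h,3h)$. In every case $\min(K,m-K)\ge h$.

Fix an integer $1\le\gamma\le\lceil\log_2(2h^2)\rceil$ and let $B=\lceil(2h^2)^{1/\gamma}\rceil$, so that $m<B^\gamma=O(h^4)$. A \emph{pointer} $p$ is a number with $\gamma$ digits in base $B$. Each digit is stored in variables $u_1,\dots,u_{B-1}$ subject to the clauses $\bar u_bu_{b+1}=0$. The digit equals $b$ when $u_b\bar u_{b+1}=1$, where $u_0=1$ and $u_B=0$. Thus the indicator $[p=e]$ of a value $e$ is a monomial with at most $2\gamma$ literals.

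For each equation $\ell_1+\dots+\ell_m=K$, introduce new pointers $p_1,\dots,p_K$ with range $[m]$ and $q_1,\dots,q_m$ with range $\{0,\dots,K\}$. Add a clause that excludes each value outside the range. For $i\in[K]$, $c\in[m]$, and all values $i'\ne i$ and $c'\ne c$, add the clauses
\[
[p_i=c][q_c=i']=0,\quad[q_c=i][p_i=c']=0,\quad[q_c=0]\,\ell_c=0,\quad[q_c=i]\,\bar\ell_c=0 .
\]
They say that $p$ is a bijection from $[K]$ to $\{c:\ell_c=1\}$ and that $q$ is its inverse, extended by $0$. Let $F_{h,\gamma}$ be the resulting formula. It has width at most $4\gamma$, $h^{O(1)}$ clauses, and $O(h^2\log h)$ pointers, hence $O(\gamma Bh^2\log h)$ variables.

\begin{lemma}\label{lem:cnfsize}
$F_{h,\gamma}$ has a refutation of size and bit length $h^{O(1)}$.
\end{lemma}
\begin{proof}
Write $f\sim g$ if $f-g$ is equivalent to a signed sum of $h^{O(1)}$ products of a clause and a monomial. For each digit, $\sum_bu_b\bar u_{b+1}\equiv1+\sum_b\bar u_bu_{b+1}\sim1$. Multiplying over the digits, one at a time, gives $\sum_e[p=e]\sim1$ for each pointer. Hence
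\[
[p_i=c]\sim[p_i=c][q_c=i]\sim[q_c=i],\qquad\ell_c\sim\sum_{i\in[K]}[q_c=i],
\]
and so $\sum_c\ell_c\sim K$. It therefore suffices to refute~\eqref{eq:lin}.

The polynomial $|x_j|-|v_j|-\eta$ is a linear combination of the equations, with coefficients of $O(L)$ bits. With $Z_j=\prod_c\bar x_{jc}$, we have
\[
-1\equiv\Big(h-\sum_j|x_j|\Big)+\sum_j\Big(\big(|x_j|-1+Z_j\big)+\sum_c\big(2^{L/2}Z_jv_{jc}\big)^2+2^LZ_j\big(|x_j|-|v_j|-\eta\big)\Big).
\]
By~\eqref{eq:first}, this is a refutation of polynomial size and bit length.
\end{proof}

\subsection{Constructing the pseudoexpectation}

Let $d=\lfloor h/4\rfloor$. We treat the equations first and then extend to the pointers.

\begin{lemma}\label{lem:lindeg}
System~\eqref{eq:lin} has a pseudoexpectation of degree $2d$.
\end{lemma}
\begin{proof}
For real $t$, Grigoriev's functional~\cite{Gri01} on multilinear polynomials in $z\in\{0,1\}^{2h}$ is defined by $G_t[\prod_{i\in S}z_i]=(t)_{|S|}/(2h)_{|S|}$. For $t\in\{0,\dots,2h\}$, it is the average over the slice $|z|=t$. Moreover, $G_t[f]$ is a polynomial in $t$ of degree at most $\deg f$. By interpolation and Theorem~\ref{thm:harm}, for all real $t$ and arguments of degree at most $2h$,
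\begin{equation}\label{eq:G}
G_t[(|z|-t)f]=0,\qquad G_t\big[|z|^e\chi_\alpha\chi_\beta\big]=\mathbf 1_{\alpha=\beta}\;t^e\,(t)_{r_\alpha}(2h-t)_{r_\alpha}.
\end{equation}
Let $\Omega$ be the slice $\sum_j|x_j|=h$. To define $\E$, fix $x\in\Omega$, apply $G_{|x_j|-\eta}$ to each block $v_j$ and $G_{h+2^{-i}}$ to each block $a_i$, and then average over $x$. By the first identity in~\eqref{eq:G}, $\E$ vanishes on multiples of the equations. It remains to show that $\E[f^2]\ge0$ when $\deg f\le d$.

Decompose $f$ by Theorem~\ref{thm:harm} in every block $v_j$ and $a_i$. By~\eqref{eq:G}, the cross terms in $\E[f^2]$ vanish. The blocks $a_i$ contribute factors $(h+2^{-i})_r(h-2^{-i})_r$ with $r\le d$, which are positive. So $\E[f^2]$ is a nonnegative combination of sums
\begin{equation}\label{eq:omega}
\sum_{x\in\Omega}\omega(x)g(x)^2,\qquad\omega(x)=\prod_j\big(|x_j|-\eta\big)_{r_j}\big(2h-|x_j|+\eta\big)_{r_j},
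\end{equation}
where $\deg g\le d$ and $\sum_jr_j\le d$.

Call block $j$ \emph{short} at $x$ if $|x_j|<r_j$. If no block is short, the linear factors of the first falling factorials are at least $1/2$ and those of the second are at least $2$, so $\omega(x)\ge1$. Each short block contributes a factor $-\eta$. Thus $|\omega(x)|\le\eta^b(3h)^{2d}$ when $b$ blocks are short.

We repair short blocks one at a time. Mark $\min(|x_j|,r_j)$ ones in every block $j$. At least $h-d\ge2d$ ones are unmarked, and none of them lies in a short block. A short block has at least $2d$ zeros. Apply Lemma~\ref{lem:interp}(2) to $2d$ of these zeros and $2d$ unmarked ones. We obtain $x'\in\Omega$ with $g(x)^2\le81^dg(x')^2$, at which this block is no longer short and no new block is short.

Let $\mu$ be the maximum of $g^2$ over the points of $\Omega$ without short blocks. By induction, $g(x)^2\le81^{db}\mu$ when $b$ blocks are short at $x$. Since $|\Omega|\le(2h)^{2h}$ and $81^d\eta\le1$, the sum in~\eqref{eq:omega} is at least
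\[
\mu\big(1-(2h)^{2h}(3h)^{2d}\,81^d\eta\big)\ge\mu\big(1-(5h)^{3h}\eta\big)\ge0.\qedhere
\]
\end{proof}

For the extension, consider one equation and regard $\ell_1,\dots,\ell_m$ as independent Boolean variables. Introduce variables $e_{ic}$ for the events $p_i=c$. For $\pi\subseteq[K]\times[m]$, let $e_\pi=\prod_{(i,c)\in\pi}e_{ic}$, and let $\ell_\pi$ be the product of the $\ell_c$ for which $c$ occurs in $\pi$. On monomials with support $\pi$, define
\[
\mathcal T(e_\pi)=\begin{cases}\ell_\pi/(K)_{|\pi|}&\text{if $\pi$ is a partial matching,}\\0&\text{otherwise,}\end{cases}
\]
and extend $\mathcal T$ linearly over polynomials in all other variables. This map does not increase the degree. At a point with $|\ell|=K$, it is the average over all bijections from $[K]$ to $\{c:\ell_c=1\}$. The next lemma lets us write $\mathcal T(f^2)$ as a sum of squares. Its degree bound is proportional to $|\pi|$, so it can be used for all equations simultaneously.

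\begin{lemma}\label{lem:frame}
There are polynomials $\psi_{\pi,\tau}(\ell)$ of degree at most $2|\pi|$, indexed by pairs of partial matchings, such that for $|\pi|,|\sigma|\le K/2$,
\[
\mathcal T(e_\pi e_\sigma)=\sum_\tau\psi_{\pi,\tau}\psi_{\sigma,\tau}\qquad\text{on the slice }|\ell|=K .
\]
\end{lemma}
\begin{proof}
Fix $S\subseteq[m]$ with $|S|=K$. Consider the real functions on bijections $[K]\to S$, with the inner product given by the uniform distribution. For a partial matching $\tau$ into $S$, let $e'_\tau$ be the component of $e_\tau$ orthogonal to all $e_\pi$ with $|\pi|<|\tau|$. The spaces $V_j=\operatorname{span}\{e'_\tau:|\tau|=j\}$ are mutually orthogonal, and $e_\pi\in V_0+\dots+V_{|\pi|}$.

The operator $\Gamma_j=\sum_{|\tau|=j}\langle e'_\tau,\cdot\rangle e'_\tau$ is positive definite on $V_j$. Put $\phi_\tau=\Gamma_{|\tau|}^{-1/2}e'_\tau$. Then $\sum_{|\tau|=j}\langle\phi_\tau,\cdot\rangle\phi_\tau$ is the orthogonal projection onto $V_j$. With $R(\pi,\tau)=\langle e_\pi,\phi_\tau\rangle$, we get
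\begin{equation}\label{eq:frame}
\langle e_\pi,e_\sigma\rangle=\sum_{\tau\text{ into }S}R(\pi,\tau)R(\sigma,\tau),\qquad R(\pi,\tau)=0\ \text{ if }|\tau|>|\pi| .
\end{equation}
The construction commutes with every bijection from $S$ to another $K$-set $S'$. If both sets contain the images of $\pi$ and $\tau$, we can choose such a bijection that fixes these images pointwise. Hence $R(\pi,\tau)$ does not depend on $S$.

For $|\tau|\le|\pi|\le K/2$, some $K$-set contains both images, and we define $\psi_{\pi,\tau}=R(\pi,\tau)\,\ell_\pi\ell_\tau$. For $|\tau|>|\pi|$, we define $\psi_{\pi,\tau}=0$. Evaluate the claimed identity at the indicator vector of $S$. If $\pi$ and $\sigma$ map into $S$, it becomes~\eqref{eq:frame}. Otherwise both sides vanish.
\end{proof}

\begin{lemma}\label{lem:cnfdeg}
$F_{h,\gamma}$ has a pseudoexpectation of degree $2\lfloor d/2\rfloor$.
\end{lemma}
\begin{proof}
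When the pointers of an equation describe a bijection, each variable of $p_i$ equals a fixed sum of variables $e_{ic}$ over $c$. Likewise, each variable of $q_c$ equals a fixed sum over $i$, because the value $0$ is stored as all zeros. Substitute these linear forms for the pointer variables, and one minus them for their negations. Then apply the map $\mathcal T$ of every equation, each with its own variables $e_{ic}$, and finally the functional $\E$ of Lemma~\ref{lem:lindeg}. Call the composition $\E'$. We check the defining properties.
\begin{enumerate}
\item We have $\E'[1]=1$. The maps $\mathcal T$ are linear over the variables of~\eqref{eq:lin}, so $\E'$ vanishes on multiples of their Boolean axioms.
\item Consider a clause, or a Boolean axiom of a pointer variable, multiplied by a monomial. The axiom belongs to one equation. Collect the axiom and all pointer literals of that equation into one factor. This factor vanishes on every bijection, so its image under $\mathcal T$ vanishes on the slice $|\ell|=K$. By~\eqref{eq:slice}, the image is equivalent to a multiple of $|\ell|-K$ of no larger degree. Hence $\E'$ vanishes on the whole product.
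\item Let $\deg f\le d/2$. After the substitution, we may discard the monomials whose support in some equation is not a matching, since $\mathcal T$ annihilates all their multiples. So we may write $f=\sum_\pi f_\pi\prod_\iota e_{\pi_\iota}$, where $\iota$ indexes the equations, $\pi=(\pi_\iota)$ is a tuple of partial matchings, and $\deg f_\pi+\sum_\iota|\pi_\iota|\le d/2$. By~\eqref{eq:slice}, the two sides in Lemma~\ref{lem:frame} differ, up to $\equiv$, by a multiple of $|\ell|-K$ of degree at most $2|\pi_\iota|+2|\sigma_\iota|\le h$. Replacing one side by the other in each equation in turn stays within degree $2d$ and gives
\[
\E'[f^2]=\sum_{\tau=(\tau_\iota)}\E\Big[\Big(\sum_\pi f_\pi\prod_\iota\psi_{\pi_\iota,\tau_\iota}\Big)^2\Big]\ge0.\qedhere
\]
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cnf}}

By Lemmas~\ref{lem:cnfsize} and~\ref{lem:cnfdeg}, $F_{h,\gamma}$ has a refutation of size and bit length $h^{O(1)}$ and requires degree $\Omega(h)$. Its number of variables satisfies $h^2\le n=O(\gamma Bh^2\log h)$.

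For $\gamma=\lceil\log_2(2h^2)\rceil$, we have $B=2$, width $O(\log n)$, and $n=O(h^2\log^2h)$. Thus $h=\Omega(\sqrt n/\log n)$. For $\gamma=\lceil1/\varepsilon\rceil$ and large $h$, the width is at most $4\lceil1/\varepsilon\rceil$ and $n=O(h^{2+2\varepsilon}\log h)$. Thus $h=\Omega(n^{1/2-\varepsilon})$.\qed

{\small
\begin{thebibliography}{99}

\bibitem{AH19} A.~Atserias and T.~Hakoniemi. Size-degree trade-offs for Sums-of-Squares and Positivstellensatz proofs. In \emph{CCC}, pages 24:1--24:20, 2019.

\bibitem{Bei94} R.~Beigel. Perceptrons, PP, and the polynomial hierarchy. \emph{Comput. Complexity}, 4:339--349, 1994.

\bibitem{BW01} E.~Ben-Sasson and A.~Wigderson. Short proofs are narrow---resolution made simple. \emph{J. ACM}, 48(2):149--169, 2001.

\bibitem{BG01} M.~L. Bonet and N.~Galesi. Optimality of size-width tradeoffs for resolution. \emph{Comput. Complexity}, 10(4):261--276, 2001.

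\bibitem{BCWZ99} H.~Buhrman, R.~Cleve, R.~de~Wolf, and C.~Zalka. Bounds for small-error and zero-error quantum algorithms. In \emph{FOCS}, 1999.

\bibitem{CEI96} M.~Clegg, J.~Edmonds, and R.~Impagliazzo. Using the Groebner basis algorithm to find proofs of unsatisfiability. In \emph{STOC}, 1996.

\bibitem{FM19} Y.~Filmus and E.~Mossel. Harmonicity and invariance on slices of the Boolean cube. \emph{Probab. Theory Related Fields}, 175, 2019. arXiv:1507.02713.

\bibitem{GL10} N.~Galesi and M.~Lauria. Optimality of size-degree tradeoffs for polynomial calculus. \emph{ACM Trans. Comput. Log.}, 12(1), 2010.

\bibitem{Gri01} D.~Grigoriev. Complexity of Positivstellensatz proofs for the knapsack. \emph{Comput. Complexity}, 10(2):139--154, 2001.

\bibitem{Hak21} T.~Hakoniemi. Monomial size vs. bit-complexity in Sums-of-Squares and Polynomial Calculus. In \emph{LICS}, 2021. arXiv:2105.07525.

\bibitem{IPS99} R.~Impagliazzo, P.~Pudl\'ak, and J.~Sgall. Lower bounds for the polynomial calculus and the Gr\"obner basis algorithm. \emph{Comput. Complexity}, 8(2):127--144, 1999.

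\bibitem{KS04} A.~R. Klivans and R.~A. Servedio. Learning DNF in time $2^{\tilde O(n^{1/3})}$. \emph{J. Comput. Syst. Sci.}, 68(2):303--318, 2004.

\bibitem{Kur19} A.~Kurpisz. Sum-of-squares bounds via Boolean function analysis. In \emph{ICALP}, 2019.

\bibitem{KPW21} A.~Kurpisz, A.~Potechin, and E.~S. Wirth. SoS certification for symmetric quadratic functions and its connection to constrained Boolean hypercube optimization. In \emph{ICALP}, 2021.

\bibitem{KSZ26} A.~Kurpisz, L.~Slot, and M.~Zaytsev. On the distribution of unweighted minimum knapsack instances with large SOS rank. arXiv:2605.00594, 2026.

\bibitem{LN17} M.~Lauria and J.~Nordstr\"om. Tight size-degree bounds for sums-of-squares proofs. \emph{Comput. Complexity}, 26(4), 2017. arXiv:1504.01656.

\bibitem{LPWY16} T.~Lee, A.~Prakash, R.~de~Wolf, and H.~Yuen. On the sum-of-squares degree of symmetric quadratic functions. In \emph{CCC}, pages 17:1--17:31, 2016.

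\bibitem{Pot20} A.~Potechin. Sum of squares bounds for the ordering principle. In \emph{CCC}, 2020. arXiv:1812.01163.

\bibitem{RW17} P.~Raghavendra and B.~Weitz. On the bit complexity of sum-of-squares proofs. In \emph{ICALP}, 2017.

\bibitem{RS05} R.~Raz and A.~Shpilka. Deterministic polynomial identity testing in non-commutative models. \emph{Comput. Complexity}, 14(1):1--19, 2005.

\bibitem{She18} A.~A. Sherstov. Algorithmic polynomials. In \emph{STOC}, 2018. arXiv:1801.04607.

\bibitem{Wolf08} R.~de~Wolf. A note on quantum algorithms and the minimal degree of $\varepsilon$-error polynomials for symmetric functions. \emph{Quantum Inf. Comput.}, 8(10):943--950, 2008.

\end{thebibliography}
}

\end{document}
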